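\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Hom}{\mathrm{H}}
\newcommand{\Loc}{\mathrm{C}}
\newcommand{\Cr}{\mathrm{Cr}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\nul}{\mathrm{nul}}
\newcommand{\avind}{\overline{\mathrm{ind}}}
\newcommand{\con}{\mathrm{con}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\cc}{\mathfrak{c}}

\begin{document}

\title[Local homology and linear growth of closed geodesics]{Local homology and linear growth of\\ closed geodesics on non-compact manifolds}
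\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, on a complete Riemannian manifold of dimension $n\geq2$ without close conjugate points at infinity, a non-iterated closed geodesic with local homology in degree equal to its average index plus $n-1$ forces the number of closed geodesics to grow at least linearly with the length. The theorems of Hingston and of Asselle and Mazzucchelli gave infinitely many closed geodesics, with no growth rate. Our result also covers closed geodesics with hyperbolic Floquet multipliers, and manifolds whose conjugate points at infinity are sufficiently sparse. The same proof extends a theorem of Bangert and Klingenberg to this setting in all degrees, a case left open by Asselle and Mazzucchelli.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Morse theory detects many critical points of the energy on the free loop space of a Riemannian manifold. The classical difficulty in counting closed geodesics is that all these critical points might be iterates of a few curves. For closed manifolds this was overcome by Gromoll and Meyer \cite{GM69b} when the loop space has unbounded Betti numbers, by Bangert \cite{Ban93} and Franks \cite{Fra92} for the 2-sphere, and in recent preprints for all manifolds of dimension at least 2 with finite fundamental group, see \cite{OAI26,CDZ26,Wan26}.

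On a complete non-compact manifold there is a second difficulty: the loops in a minimax procedure may leave every compact set. Benci and Giannoni \cite{BG92} dealt with it by penalizing the energy. Asselle and Mazzucchelli \cite{AM17} observed that this method applies to manifolds \emph{without close conjugate points at infinity}, that is, those in which, for each $L>0$, the geodesics of length at most $L$ lying outside a suitable compact set have no conjugate points. In \cite[Theorem~1.1]{AM18} they proved that such a manifold, of dimension $n\geq2$, has infinitely many closed geodesics as soon as it has a non-iterated one $\gamma$ such that
\begin{itemize}
\item[(i)] $\Loc_d(E,\gamma)\neq0$ for $d=\avind(\gamma)+n-1$;
\item[(ii)] $\ind(\gamma^m)+\nul(\gamma^m)=m\,\avind(\gamma)+n-1$ for $m=1$ and for infinitely many primes $m$.
\end{itemize}
Here $\Loc_*$ is the rational local homology and $\avind$ is the average index. For closed manifolds this is a theorem of Hingston \cite{Hin93}. A companion theorem of Bangert and Klingenberg \cite[Theorem~3]{BK83} gives infinitely many closed geodesics on a closed manifold that has one with zero average index and non-trivial local homology which is not a global minimizer. Asselle and Mazzucchelli pointed out that their argument does not extend this theorem to non-compact manifolds when the local homology lies in degrees $0,\dots,n-2$.

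In this paper we treat all these degrees, weaken the assumptions on $\gamma$ and on the ends of the manifold, and obtain a growth rate. Let $N(L)\in\{0,1,\dots,\infty\}$ be the number of geometrically distinct closed geodesics of length at most $L$. As in \cite{HR13}, the \emph{mean frequency} of a closed geodesic $\gamma$ of length $\ell(\gamma)$ is
\[
\alpha(\gamma):=\avind(\gamma)/\ell(\gamma).
\]
It is unchanged by iteration and by time reversal. For a geodesic loop $\zeta:[0,1]\to M$, let $\con(\zeta)$ be the number of times in $(0,1]$ that are conjugate to $0$, counted with multiplicity. We set
\begin{equation}\label{e:mu}
\mu_\infty(L):=\inf_{K,\epsilon}\ \sup\big\{\con(\zeta)\ \big|\ \ell(\zeta)\leq L,\ \zeta(0)\notin K,\ |\dot\zeta(1)-\dot\zeta(0)|\leq\epsilon\big\},
\end{equation}
where $K\subset M$ is compact, $\epsilon>0$, and $\sup\varnothing=0$. The \emph{frequency at infinity} is
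\[
\alpha_\infty:=\limsup_{L\to\infty}\mu_\infty(L)/L.
\]
It vanishes for closed manifolds and for complete manifolds without close conjugate points at infinity.

We say that $\gamma$ is \emph{visible in degree $d$} if the inclusion induces a non-zero map $\Loc_d(E,\gamma)\to\Loc_d(E,S^1\cdot\gamma)$. By \cite[Lemma~3.4]{AM18}, for a non-iterated $\gamma$ this just means $\Loc_d(E,\gamma)\neq0$, and an arbitrary $\gamma$ is visible in some degree if and only if $\Loc_*(E,S^1\cdot\gamma)\neq0$. We write $\ind_z(\gamma)$, $z\in S^1$, for Bott's index function.

\begin{thm}\label{t:main}
Let $(M,g)$ be a complete Riemannian manifold of dimension $n\geq2$. Let $\gamma$ be a possibly iterated closed geodesic that is visible in degree $d$ and satisfies one of the following conditions.
\begin{itemize}
\item[(a)] The only Floquet multiplier of $\gamma$ on the unit circle is $1$, with algebraic multiplicity $2s>0$, and $d=\avind(\gamma)+s$.
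\item[(b)] The function $z\mapsto\ind_z(\gamma)$ is constant, and $d>\ind(\gamma)$.
\item[(c)] $\avind(\gamma)=0$, and $\gamma$ does not minimize the energy in its free homotopy class.
\end{itemize}
If $\alpha_\infty\leq\alpha(\gamma)$, then
\[
\liminf_{L\to\infty}\frac{N(L)}{L}>0.
\]
\end{thm}

Condition (i) alone implies (a) with $s=n-1$, see Lemma~\ref{l:hingston}. Hence we have the following.

\begin{cor}\label{c:main}
Let $(M,g)$ be complete, of dimension at least $2$, and without close conjugate points at infinity. Then $\liminf N(L)/L>0$ if there is a non-iterated closed geodesic satisfying \textup{(i)}. The same holds if there is a closed geodesic $\gamma$ with $\avind(\gamma)=0$ and $\Loc_*(E,S^1\cdot\gamma)\neq0$ that is not a global minimizer in its free homotopy class.
\end{cor}

Theorem~\ref{t:main} goes further than this corollary in two ways. First, condition (i) forces all the Floquet multipliers to equal $1$, whereas (a) requires this of only two of them, the others being allowed to be hyperbolic. Second, the ends may have close conjugate points. If the sectional curvature is at most $\kappa\geq0$ outside a compact set, the Morse--Schoenberg comparison theorem gives $\alpha_\infty\leq(n-1)\sqrt\kappa/\pi$. Thus, when $\avind(\gamma)>0$, cylindrical ends over large round spheres are allowed. The non-minimality in (c) is necessary, as the hyperbolic cylinder shows.

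To our knowledge, the linear bound in Hingston's theorem is new also for closed manifolds of dimension at least 3. The analog of her closed geodesic for Reeb flows is a symplectically degenerate maximum. Ginzburg, Hein, Hryniewicz, and Macarini \cite{GHHM13} showed that a simple one forces infinitely many closed orbits. Fernandes and Pering \cite{FP26} recently obtained the growth rate $L/\log L$ when it represents a non-torsion homology class of a Liouville filling. Theorem~\ref{t:main} makes no assumption on the homology class of $\gamma$. For results that are special to surfaces, see \cite{Ban80,Hin93,AS20,Alb25}.

We tell closed geodesics apart by their mean frequencies. Theorem~\ref{t:main} follows from a more precise statement.

\begin{thm}\label{t:freq}
Under the assumptions of Theorem~\ref{t:main}, suppose that $N(L)$ is finite for all $L$, and set $\ell:=\ell(\gamma)$. There exists $\delta>0$ with the following property. For each compact interval $I\subset(\alpha(\gamma),\alpha(\gamma)+\delta)$, each prime $p$ larger than a constant depending on $I$, and each $\omega\in I$, there is a closed geodesic $\zeta$ with
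\[
p\ell<\ell(\zeta)<2p\ell,\qquad |\alpha(\zeta)-\omega|\leq\frac{n+2}{p\ell}.
\]
In particular, the mean frequencies of the closed geodesics are dense in an interval.
\end{thm}

The proofs in \cite{BK83,Hin93,AM18} show that one local homology class of a high iterate $\gamma^p$ dies in a larger sublevel set. In low degrees, a geodesic loop at infinity may be responsible for this. We show instead that $\Z_p$-equivariant classes die in a range of degrees whose size is proportional to $p$, and most of these degrees are too high for the loops at infinity. The main construction is an equivariant version, with many parameters, of Bangert's homotopy \cite{Ban80,BK83}, which moves the turns of an iterated loop one at a time. It is combined with a splitting into Fourier modes in the spirit of Hingston \cite{Hin09}. Localization at the $p$-fold iterates is an established tool, see for instance \cite{She22,Wan26}, as is equivariant Morse theory of closed geodesics \cite{Hin84}. Our index $\iota$ is a relative version of the one of Fadell and Rabinowitz \cite{FR78}. The treatment of the ends follows \cite{BG92,AM17}.

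Two questions remain unsettled here. We do not know whether the assumption on $\alpha_\infty$ can be dropped altogether, nor whether the growth must be quadratic, as it is on the 2-sphere \cite{Alb25}.

\subsection{Organization of the paper}
Section~\ref{s:setting} fixes the variational setting and bounds the degrees in which the ends contribute homology. Section~\ref{s:local} concerns the local homology of $\gamma$, and Section~\ref{s:index} draws the consequences of conditions (a) and (b) for its index forms. In Section~\ref{s:cycles} we build the equivariant cycles, and in Section~\ref{s:global} we prove the theorems. The appendix contains the facts on equivariant cohomology that we need.

\section{The variational setting}\label{s:setting}

\subsection{Energy, indices, and local homology}
Let $(M,g)$ be a connected complete Riemannian manifold of dimension $n\geq2$. Theorem~\ref{t:main} and Corollary~\ref{c:main} are trivial if $N(L)=\infty$ for some $L$, so \emph{we assume from now on that $N(L)$ is finite for every $L$}. On $\Lambda M:=W^{1,2}(\R/\Z,M)$ we consider the energy
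\[
E(\zeta):=\int_0^1|\dot\zeta(t)|^2\,\diff t,
\]
which is invariant under the action of $S^1$ by time translation. We write $\Lambda^t:=\{E<t^2\}$, and we denote by $\Cr_t$ the set of closed geodesics of length $t>0$. By our assumption, the closed geodesics of length at most $L$ form finitely many critical circles $S^1\cdot\zeta$. In particular, these circles are isolated.

We denote by $\ind(\zeta)$ the Morse index of a closed geodesic, and by $\nul(\zeta)+1$ the dimension of the kernel of $\diff^2E(\zeta)$. Its Floquet multipliers are the $2n-2$ eigenvalues of the linearized Poincar\'e map $P_\zeta$. For $z\in S^1\subset\C$, the number $\ind_z(\zeta)$ is the index of the second variation on the complex normal vector fields $J$ with $J(1)=zJ(0)$. By Bott's theory \cite{Bot56,Lon02}, the average index $\avind(\zeta)=\lim\ind(\zeta^m)/m$ is the mean value of $z\mapsto\ind_z(\zeta)$, and
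\begin{equation}\label{e:iteration}
\avind(\zeta)-(n-1)\leq\ind(\zeta)\leq\ind(\zeta)+\nul(\zeta)\leq\avind(\zeta)+n-1.
\end{equation}

The local homology of a subset $S\subset\Cr_t$ is $\Loc_*(E,S):=\Hom_*(\Lambda^t\cup S,\Lambda^t)$. Coefficients are rational unless we say otherwise. We will use the following standard properties of an isolated critical circle $S=S^1\cdot\zeta\subset\Cr_t$, see \cite{GM69a,GM69b} and \cite[Chapter~I]{Cha93}.
\begin{itemize}
\item[(L1)] The group $\Loc_*(E,S;\Z)$ is finitely generated. Over any field, $\Loc_j(E,S)$ vanishes unless $\ind(\zeta)\leq j\leq\ind(\zeta)+\nul(\zeta)+1$.
\item[(L2)] There is a neighborhood $\mathcal U\subset\Lambda M$ of $S$ such that the inclusion induces an injective map $\Loc_*(E,S)\to\Hom_*(\Lambda^t\cup\mathcal U,\Lambda^t)$, with any coefficients.
\end{itemize}

\subsection{Penalization at infinity}
When $M$ is not compact, the homology of $\Lambda^t$ may change between consecutive critical values. The method of \cite{BG92,AM17} shows that this happens only in low degrees.

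\begin{lem}\label{l:penal}
Let $0<t<t'$, and assume that no closed geodesic has length in $(t,t')$. Then, over any field,
\[
\Hom_j(\Lambda^{t'},\Lambda^t\cup\Cr_t)=0,\qquad\forall j>\mu_\infty(t'+1)+n.
\]
\end{lem}

\begin{proof}
Set $L:=t'+1$ and $\mu:=\mu_\infty(L)$, which we may assume to be finite. Let $z$ be a relative cycle of degree $j>\mu+n$. Choose $K$ and $\epsilon$ that realize the infimum in \eqref{e:mu}. We enlarge $K$ so that its interior contains the loops in the support of $z$ and all the closed geodesics of length at most $L$. Since $M$ is complete, by smoothing a distance function we find a smooth proper function $V:M\to[0,\infty)$ with $V|_K=0$ and $|\diff V|\leq\epsilon$. The function
\[
F(\zeta):=E(\zeta)+V(\zeta(0))
\]
satisfies the Palais--Smale condition \cite[Lemma~4.5]{BG92}, and its Hessians are Fredholm. Its critical points are the possibly constant geodesic loops with $2(\dot\zeta(0)-\dot\zeta(1))=\nabla V(\zeta(0))$.

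Since $\nabla V$ vanishes wherever $V$ does, the critical set of $F$ in $F^{-1}[t^2/2,L^2]$ consists of finitely many circles of closed geodesics, near which $F=E$, and of a compact set $\mathcal S$ on which $F>E$. Let $\zeta\in\mathcal S$, so that $\zeta(0)\notin K$. The vector fields along $\zeta$ that vanish at time $0$ form a subspace of codimension $n$, on which $\diff^2F(\zeta)$ is the usual index form. By the Morse index theorem and \eqref{e:mu}, the index and the nullity of $\diff^2F(\zeta)$ add up to at most $\mu+n$.

We now apply the Marino--Prodi perturbation \cite{MP75} near $\mathcal S$, as in \cite[Section~2.2]{AM18}. It gives a function $F'$ that satisfies the Palais--Smale condition, is arbitrarily $C^2$-close to $F$, and equals $F$ outside an arbitrarily small neighborhood of $\mathcal S$. Apart from the closed geodesics, the critical points of $F'$ with value in $[t^2,t'^2]$ are non-degenerate, and their index is at most $\mu+n$ by semicontinuity. Since $F-E$ has a positive lower bound near $\mathcal S$, we can arrange that $F'\geq E$ everywhere and $F'=E$ on the support of $z$. Thus $z$ is a cycle of the pair
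\[
\big(\{F'<t'^2\},\{F'<t^2\}\cup\Cr_t\big)\subset\big(\Lambda^{t'},\Lambda^t\cup\Cr_t\big).
\]
By Morse theory, the smaller pair has no homology in degree $j$. Hence $[z]=0$.
\end{proof}

\section{The local homology of the given closed geodesic}\label{s:local}

From now on $\gamma$ is a closed geodesic that is visible in degree $d$. We write
\[
\ell:=\ell(\gamma),\qquad \alpha:=\alpha(\gamma),\qquad \nu:=\nul(\gamma),\qquad S:=S^1\cdot\gamma.
\]
We fix a class $\cc\in\Loc_d(E,\gamma;\Z)$ whose image in $\Loc_d(E,S;\Z)$ has infinite order. By (L1), its image in $\Loc_d(E,S;\F_p)$ is non-zero for all large primes $p$.

\subsection{Broken geodesics}
Let $\Lambda_kM$ be the space of loops whose restriction to each interval $[\frac ik,\frac{i+1}k]$ is a geodesic shorter than the injectivity radius at its starting point. We fix $k\geq3$ such that $S\subset\Lambda_kM$. The evaluation map
\[
\ev:\Lambda M\to M^k,\qquad\ev(\zeta):=\big(\zeta(\tfrac ik)\big)_{i\in\Z_k},
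\]
identifies $\Lambda_kM$ with an open subset of $M^k$. The continuous function
\[
E_k:M^k\to\R,\qquad E_k(q):=k\sum_{i\in\Z_k}\dist(q_i,q_{i+1})^2,
\]
satisfies $E_k\circ\ev\leq E$. On $\Lambda_kM$ it is smooth and equal to $E$, and it has the same critical points and the same local homology groups as $E$.

Let $\Sigma_0\subset M$ be a small hypersurface through $\gamma(0)$ orthogonal to $\dot\gamma(0)$, and let $\Sigma$ be a small neighborhood of $\gamma$ in $\{x\in\Lambda_kM\mid x(0)\in\Sigma_0\}$. We set $f:=E|_\Sigma-\ell^2$. Then $\gamma$ is an isolated critical point of $f$, and the inclusion induces an isomorphism $\Loc_*(f,\gamma)\cong\Loc_*(E,\gamma)$. See \cite[Proposition~3.1 and Lemma~3.2(i)]{AM18}, whose proofs hold with any coefficients. The splitting lemma of Gromoll and Meyer \cite{GM69a} gives coordinates
\[
x=x^0+x^-+x^+\in\E=\E^0\oplus\E^-\oplus\E^+
\]
on $\Sigma$, centered at $\gamma$, such that $\dim\E^0=\nu$, $\dim\E^-=\ind(\gamma)$, and
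\begin{equation}\label{e:splitting}
f(x)=f_0(x^0)-|x^-|^2+|x^+|^2.
\end{equation}
The origin is an isolated critical point of $f_0$ with zero Hessian. We recall two more standard facts, see \cite{GM69a,Cha93}.
\begin{itemize}
\item[(L3)] The cross product with the fundamental class of a small cube centered at $0\in\E^-$ is an isomorphism $\Loc_{j-\ind(\gamma)}(f_0,0;\Z)\to\Loc_j(f,0;\Z)$. In particular, $\ind(\gamma)\leq d\leq\ind(\gamma)+\nu$.
\item[(L4)] If $\nu>0$ and $\Loc_\nu(f_0,0)\neq0$, the origin is a strict local maximum of $f_0$.
\end{itemize}

\subsection{Persistence of the local homology class}
The next lemma shows that $\cc$ survives up to a level above $\ell$, whatever happens at infinity. Let $B\subset\Lambda_kM$ be a compact neighborhood of $S$ that contains no other critical points and lies in the set $\mathcal U$ of (L2). For $\tau>0$, consider the open subsets of $M^k$
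\[
O:=\{E_k<(\ell+\tau)^2\},\qquad O_0:=O\setminus\big(B\cap\{E_k\geq\ell^2\}\big).
\]

\begin{lem}\label{l:persistence}
If $\tau$ is small enough, $\ev_*:\Loc_*(E,S)\to\Hom_*(O,O_0)$ is injective with any coefficients.
\end{lem}

\begin{proof}
Choose open neighborhoods $U_0\Subset U\Subset\mathrm{int}(B)$ of $S$. Let $\psi_t$ be the flow on $M^k$ of $-\chi\nabla E_k$, where $\chi\geq0$ is smooth, has compact support in $\Lambda_kM$, and equals $1$ on $B$. The norm of $\nabla E_k$ has a positive lower bound on $B\setminus U_0$. Hence there are $\epsilon,T>0$ such that $E_k$ decreases by at least $\epsilon$ along any orbit segment that meets both $\partial U$ and $\overline{U_0}\cup\partial B$, and along any orbit segment that stays in $B\setminus U_0$ for time $T$. Let $\tau$ satisfy $(\ell+\tau)^2<\ell^2+\epsilon$.

Suppose that $q\in O$ and $\psi_T(q)\in\overline U\cap\{E_k\geq\ell^2\}$. Along the segment $\psi_{[0,T]}(q)$ the function $E_k$ decreases by less than $\epsilon$. Therefore this segment stays in $B$, so it meets $U_0$, and so it does not meet $\partial U$. It follows that $q\notin O_0$ and $\psi_T(q)\in U$. In other words, $\psi_T$ is a map of pairs
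\[
(O,O_0)\to(A\cup U,A),\qquad A:=\{E_k<\ell^2\}\cup(M^k\setminus\overline U).
\]
Set $U^-:=A\cap U=U\cap\Lambda^\ell$. By excision we obtain a composition
\[
\Loc_*(E,S)\cong\Hom_*(U^-\cup S,U^-)\xrightarrow{\ \ev_*\ }\Hom_*(O,O_0)\xrightarrow{(\psi_T)_*}\Hom_*(U,U^-).
\]
Since the flow fixes $S$ and does not increase $E_k$, this composition is induced by the inclusion. It is injective by (L2).
\end{proof}

We fix such a $\tau$, and we also require that $\tau<\ell$ and that no closed geodesic has length in $(\ell,\ell+\tau)$.

\section{The Morse index of concatenated loops}\label{s:index}

For $x,y\in\Sigma$, let $h(x,y)+\ell^2$ be the energy of the broken geodesic path $[0,1]\to M$ with vertices $x(0),x(\frac1k),\dots,x(\frac{k-1}k),y(0)$. The function $h$ is smooth and $h(x,x)=f(x)$. Since $\Sigma_0$ is orthogonal to $\gamma$, we have $\diff h(0,0)=0$. Consider the 1-form $\vartheta_x:=\partial_2h(x,x)$ on $\Sigma$, for which
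\begin{equation}\label{e:taylor}
h(x,y)=f(x)+\vartheta_x(y-x)+O(|y-x|^2).
\end{equation}
We denote by $\Omega$ the value of $\diff\vartheta$ at the origin, and by $2a$ the rank of $\Omega|_{\E^0}$.

For $z\in S^1$, we define a Hermitian form on $\E\otimes\C$ by
\[
H_z(v):=\diff^2h(0,0)\big[(\bar v,\bar z\bar v),(v,zv)\big].
\]
This is the second variation on the broken Jacobi fields $J$ with $J(1)=zJ(0)$ and $J(0)\perp\dot\gamma(0)$. Its tangential part is positive definite and independent of $z$. Hence $H_z$ has index $\ind_z(\gamma)$, and its kernel is isomorphic to $\ker(P_\gamma-z)$. Hill's formula for discrete Lagrangian systems \cite[Section~2]{BT10}, applied to the normal part, states that
\begin{equation}\label{e:hill}
\det H_z=\mathrm{const}\cdot z^{1-n}\det(P_\gamma-z)
\end{equation}
with a non-zero constant. Let $2s\geq0$ be the algebraic multiplicity of the multiplier~$1$.

\begin{lem}\label{l:rank}
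We have $s\geq\nu-a$, and $\ind_z(\gamma)\geq\ind(\gamma)+a$ for all $z\neq1$ close to $1$.
\end{lem}

\begin{proof}
By \eqref{e:taylor}, for $z=e^{\ii\theta}$ we have
\[
H_z(v)=\diff^2f(0)[\bar v,v]+\ii\theta\,\Omega(\bar v,v)+O(\theta^2)|v|^2.
\]
For small $\theta$, the block of $H_z$ on $(\E^-\oplus\E^+)\otimes\C$ is invertible and has index $\ind(\gamma)$. Its Schur complement on $\E^0\otimes\C$ is $\theta\,(\ii\Omega+O(\theta))$. The Hermitian form $\ii\Omega$ on this space has $a$ positive and $a$ negative eigenvalues, which gives the second claim. Its kernel has dimension $\nu-2a$, so $\det H_z=O(\theta^{\nu}\theta^{\nu-2a})$. By \eqref{e:hill}, this determinant vanishes exactly to order $2s$, and the first claim follows.
\end{proof}

\begin{lem}\label{l:hingston}
If $d=\avind(\gamma)+n-1$, then $s=n-1$. In particular, condition \textup{(a)} holds.
\end{lem}

\begin{proof}
Let $j\leq n-1-s$ be the number of multipliers in the open upper half circle, counted with algebraic multiplicity. When $z$ crosses a multiplier, the index of $H_z$ changes by at most its multiplicity. By Lemma~\ref{l:rank} and the symmetry $\ind_{\bar z}=\ind_z$, we get $\ind_z(\gamma)\geq\ind(\gamma)+a-j$ for all but finitely many $z$, and $\ind_z(\gamma)\geq\ind(\gamma)+a$ on an arc. Thus $\avind(\gamma)\geq\ind(\gamma)+a-j$, with strict inequality if $j>0$. Now
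\[
\ind(\gamma)+\nu\geq d\geq\ind(\gamma)+a-j+n-1\geq\ind(\gamma)+a+s\geq\ind(\gamma)+\nu.
\]
All these are equalities, so $j=0$ and $s=n-1$.
\end{proof}

Conditions (a) and (b) will be used only through the following lemma.

\begin{lem}\label{l:ab}
Assume \textup{(a)} or \textup{(b)}. Then $\ind_z(\gamma)=\avind(\gamma)=\ind(\gamma)+a$ for all $z\neq1$. The origin is not a local minimum of $f_0$, and if $a>0$ it is a strict local maximum.
\end{lem}

\begin{proof}
Under (a), the form $H_z$ is non-degenerate for $z\neq1$. Its index is therefore constant there, and equal to $\avind(\gamma)$. By Lemma~\ref{l:rank},
\[
\ind(\gamma)+\nu\geq d=\avind(\gamma)+s\geq(\ind(\gamma)+a)+(\nu-a).
\]
Hence $\avind(\gamma)=\ind(\gamma)+a$ and $d=\ind(\gamma)+\nu$. Since $1$ is a multiplier, $\nu>0$, and we conclude by (L3) and (L4).

Under (b), Lemma~\ref{l:rank} gives $a=0$. By (L3), $f_0$ has local homology in positive degree, so the origin is not a local minimum.
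\end{proof}

\section{Construction of equivariant cycles}\label{s:cycles}

Let $p$ be an odd prime, and let $G:=\Z_p$ act on $\Lambda M$ as a subgroup of $S^1$. Its fixed points are the iterates $\zeta^p$. This section is devoted to the following statement.

\begin{prop}\label{p:cycles}
Assume \textup{(a)}, \textup{(b)}, or \textup{(c)}. There exist $\delta>0$ and $b\in(\ell,\ell+\tau)$ such that, for every large prime $p$, there are a pair of $G$-spaces $(Y,Y_0)$ and an equivariant map
\[
\Phi:(Y,Y_0)\to(\Lambda^{pb},\Lambda^{p\ell})
\]
with the following properties.
\begin{itemize}
\item[(1)] $\Hom_j(Y,Y_0;\F_p)=0$ for all $j\leq(\alpha+\delta)pb$.
\item[(2)] On the fixed point set we have $\Phi(y)=\Phi'(y)^p$ for a map
\[
\Phi':(Y^G,Y_0^G)\to(\Lambda^\ell\cup\{\gamma\},\Lambda^\ell)
\]
whose image in integral homology contains $\cc$.
\end{itemize}
\end{prop}

If $\avind(\gamma)=0$, the function $z\mapsto\ind_z(\gamma)$ vanishes identically, being lower semicontinuous with zero mean. So condition (c) with $d>0$ implies (b). It remains to treat condition (c) with $d=0$, and conditions (a) and (b), where $d>0$.

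\subsection{An equivariant Bangert homotopy}
Bangert's homotopy changes the turns of an iterated loop one after another, and so it requires the choice of a first turn. We replace this choice by a ball of parameters. For $1\leq m<p$, let $B^{2m}$ be the closed unit ball, for the supremum norm $\|\cdot\|_\infty$, in the space of real trigonometric polynomials on $\R/\Z$ of degree at most $m$ and with zero mean. The group $G$ acts on $B^{2m}$ by translation, fixing only the origin. It acts on sequences indexed by $j\in\Z_p$ by the shift.

\begin{lem}\label{l:profile}
There is a continuous equivariant map $\lambda:B^{2m}\to[0,1]^p$ with $\lambda(0)=(0,\dots,0)$ and $\lambda|_{\partial B^{2m}}\equiv(1,\dots,1)$ such that, at each point of $B^{2m}$, all but at most $6m$ indices $j$ satisfy $\lambda_j=\lambda_{j+1}\in\{0,1\}$.
\end{lem}

\begin{proof}
For $R\geq1$ and $\phi\in B^{2m}\setminus\{0\}$, set
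\[
\tilde\phi:=R\big(\phi/\|\phi\|_\infty+4\|\phi\|_\infty-2\big),\qquad
\lambda_j(\phi):=\min\big\{1,\max\{0,\tilde\phi(j/p)\}\big\}.
\]
Then $\lambda_j(\phi)=1$ if $\|\phi\|_\infty=1$, and $\lambda_j(\phi)=0$ if $\|\phi\|_\infty\leq1/4$. So $\lambda$ extends continuously to the origin.

A non-constant trigonometric polynomial of degree at most $m$ takes each value at most $2m$ times. By the compactness of $\partial B^{2m}$, if $R$ is large, no element of $\partial B^{2m}$ maps $2m+1$ of the points $j/p$ into an interval of length $1/R$. Hence at most $2m$ of the $\lambda_j$ lie in $(0,1)$, and they account for at most $4m$ exceptional indices. For each other exceptional index we have $\{\lambda_j,\lambda_{j+1}\}=\{0,1\}$, so that $\tilde\phi$ takes the value $1/2$ in $(\frac jp,\frac{j+1}p)$. This happens at most $2m$ times.
\end{proof}

\subsection{The case of degree zero}
\begin{proof}[Proof of Proposition~\ref{p:cycles}, case \textup{(c)} with $d=0$]
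Let $\Gamma:[0,1]\times\R/\Z\to M$ be a smooth homotopy with $\Gamma(0,\cdot)=\gamma$ and $E(\Gamma(1,\cdot))<\ell^2$. Let $C$ be an upper bound for the energy of the paths $t\mapsto\Gamma((1-t)r+tr',t)$, where $t,r,r'\in[0,1]$. Set $b:=\ell+\tau/2$, choose $\rho\in(0,1)$ with $\ell^2+6C\rho<b^2$, and let $m:=\lfloor\rho p\rfloor$. On $(Y,Y_0):=(B^{2m},\partial B^{2m})$ we define
\[
\Phi(\phi)\big(\tfrac{j+t}p\big):=\Gamma\big((1-t)\lambda_j(\phi)+t\lambda_{j+1}(\phi),t\big),\qquad j\in\Z_p,\ t\in[0,1].
\]
By Lemma~\ref{l:profile}, $E\circ\Phi\leq p(p\ell^2+6mC)<p^2b^2$. The boundary $Y_0$ is mapped to $\Gamma(1,\cdot)^p\in\Lambda^{p\ell}$. The only fixed point is mapped to $\gamma^p$, and the point $\gamma$ generates $\Loc_0(E,\gamma;\Z)$, so (2) holds. Since $\alpha=0$, property (1) holds with $\delta:=\rho/b$ for large $p$.
\end{proof}

\subsection{An energy estimate}
In the rest of this section we assume (a) or (b). We must now add about $p\,\avind(\gamma)$ negative directions to the previous construction.

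A sequence $x=(x_j)_{j\in\Z_p}\in\Sigma^p$ determines a broken geodesic $\Psi(x)\in\Lambda_{pk}M$ with vertices $\Psi(x)(\frac jp+\frac i{pk})=x_j(\frac ik)$, $0\leq i<k$. The map $\Psi$ is equivariant, it sends constant sequences to $p$-fold iterates, and
\begin{equation}\label{e:EW}
E(\Psi(x))=p^2\ell^2+p\,W(x),\qquad W(x):=\sum_{j\in\Z_p}h(x_j,x_{j+1}).
\end{equation}

We first improve the coordinates on $\E^0$, which does not affect \eqref{e:splitting}. Write $\E^0=\C^a\times\R^{\nu-2a}$, with $\Omega$ non-degenerate on the first factor. Near the origin, $\diff\vartheta$ is symplectic on each slice parallel to $\C^a$. By the Darboux theorem and the Poincar\'e lemma, both with parameters, we can assume that the pull-back of $\vartheta$ to $\E^0$ is
\begin{equation}\label{e:darboux}
\vartheta|_{\E^0}=\tfrac12\,\mathrm{Im}(\bar w\cdot\diff w)+\diff\chi+\vartheta',
\end{equation}
where $w$ is the coordinate in $\C^a$, $\chi$ is a smooth function, and the 1-form $\vartheta'$ vanishes on the vectors in $\C^a$.

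For $x\in\E^p$ we set
\[
(Dx)_j:=x_{j+1}-x_j,\qquad\|x\|^2:=\sum_j|x_j|^2,\qquad\|x\|_1:=\sum_j|x_j|,
\]
and we let $\|x\|_\infty$ be the largest absolute value of a real coordinate of an entry $x_j$. We expand $x_j=\sum_\theta e^{\ii j\theta}\hat x(\theta)$, where $\theta$ ranges over $(-\pi,\pi)\cap\frac{2\pi}p\Z$ and $\hat x(\theta)\in\E\otimes\C$. Then
\begin{equation}\label{e:fourier}
\diff^2W(0)[x,x]=p\sum_\theta H_{e^{\ii\theta}}(\hat x(\theta)).
\end{equation}
Given $\kappa\in(0,1)$, we define three $G$-invariant subspaces of $\E^p$.
\begin{itemize}
\item $\LL^0$ consists of the sequences $w_j=\sum_{-\kappa\leq\theta<0}e^{\ii j\theta}w_\theta$ with $w_\theta\in\C^a$, where the product is the complex multiplication of $\C^a\subset\E^0$.
\item $\LL^-$ consists of the sequences $\xi$ in $\E^-$ with $\hat\xi(\theta)=0$ for $|\theta|>\kappa$.
\item $\HH$ consists of the sequences $v$ such that $\hat v(\theta)=0$ for $|\theta|\leq\kappa$, and $\hat v(\theta)$ lies in the negative eigenspace of $H_{e^{\ii\theta}}$ for $|\theta|>\kappa$.
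\end{itemize}
By Lemma~\ref{l:ab}, each pair $\pm\theta\neq0$ contributes $2\,\avind(\gamma)=2\alpha\ell$ real dimensions in total. Hence
\begin{equation}\label{e:dimension}
\dim(\LL^0\times\LL^-\times\HH)=(p-1)\alpha\ell+\ind(\gamma).
\end{equation}

\begin{lem}\label{l:estimate}
There are constants $\kappa,r,c,C>0$, independent of $p$, such that
\[
W(q+w+\xi+v)\leq\sum_jf_0(q_j+w_j)-c\big(\|\xi\|^2+\|v\|^2\big)+C\|Dq\|_1
\]
whenever $q\in(\E^0)^p$, $w\in\LL^0$, $\xi\in\LL^-$, and $v\in\HH$ all have $\|\cdot\|_\infty\leq r$.
\end{lem}

\begin{proof}
We take $r$ so small that all the points involved lie in a fixed compact convex subset of the chart of diameter at most $1$. In particular $\|Dq\|^2\leq\|Dq\|_1$. Set $y^0:=q+w$ and $y:=y^0+\xi$.

\emph{Step 1: low frequencies.} In this step the constants do not depend on $\kappa$, $r$, or $p$. By \eqref{e:splitting} and \eqref{e:taylor},
\[
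W(y)=\sum_jf_0(y^0_j)-\|\xi\|^2+\sum_j\vartheta_{y_j}(Dy_j)+O(\|Dy\|^2).
\]
The sum $\sum_j(\vartheta_{y_j}-\vartheta_{y^0_j})(Dy^0_j)$ is $O(\|\xi\|\,\|Dy\|)$. After a summation by parts, so is $\sum_j\vartheta_{y_j}(D\xi_j)$. It remains to estimate $\sum_j\vartheta_{y^0_j}(Dy^0_j)$, for which we use \eqref{e:darboux}. The contribution of $\diff\chi$ is a telescopic sum up to $O(\|Dy\|^2)$. The contribution of $\vartheta'$ is $O(\|Dq\|_1)$, since $Dw_j\in\C^a$. The first term in \eqref{e:darboux} is bilinear, and another summation by parts shows that its contribution is, up to $O(\|Dq\|_1)$,
\[
\frac12\sum_j\mathrm{Im}(\bar w_j\cdot Dw_j)=\frac p2\sum_{-\kappa\leq\theta<0}\sin\theta\,|w_\theta|^2\leq-\frac p{4\kappa}\sum_{-\kappa\leq\theta<0}\theta^2|w_\theta|^2\leq-\frac{\|Dw\|^2}{4\kappa}.
\]
Altogether, for some constant $C_0$,
\[
W(y)+\|Dy\|^2\leq\sum_jf_0(y_j^0)-\frac34\|\xi\|^2-\frac{\|Dw\|^2}{4\kappa}+C_0\big(\|Dw\|^2+\|D\xi\|^2+\|Dq\|_1\big).
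\]
We fix $\kappa\in(0,1)$ with $4C_0\kappa\leq1$. Since $\|D\xi\|\leq\kappa\|\xi\|$, we obtain
\begin{equation}\label{e:low}
W(y)\leq\sum_jf_0(y_j^0)-\tfrac12\|\xi\|^2-\|Dy\|^2+C_0\|Dq\|_1.
\end{equation}

\emph{Step 2: high frequencies.} Now the constants may depend on $\kappa$, but not on $r$ or $p$. On the compact arc $|\theta|\geq\kappa$ the index of $H_{e^{\ii\theta}}$ is constant, so its negative eigenvalues are bounded away from zero. By \eqref{e:fourier}, $\diff^2W(0)[v,v]\leq-5c\|v\|^2$ for some $c\in(0,\frac12)$. Along the segment from $y$ to $y+v$, the Hessian of $W$ differs from $\diff^2W(0)$ by $O(r)$ in operator norm. Hence, for small $r$,
\[
W(y+v)\leq W(y)+\langle\nabla W(y),v\rangle-2c\|v\|^2.
\]
We write $\nabla W(y)=Ay+R(y)$, where $A$ is the Hessian at the origin. The operator $A$ is bounded uniformly in $p$ and commutes with the shift. The $j$-th entry of $R(y)$ is a fixed smooth function of $(y_{j-1},y_j,y_{j+1})$ whose differential vanishes at the origin, so $\|DR(y)\|=O(r\|Dy\|)$. Since $w+\xi$ and $v$ have disjoint frequencies, $\langle A(w+\xi),v\rangle=0$. Moreover, $|e^{\ii\theta}-1|\geq\kappa/2$ for $|\theta|>\kappa$, and so every sequence $x$ satisfies $|\langle x,v\rangle|\leq2\kappa^{-1}\|Dx\|\,\|v\|$. Applying this to $x=Aq+R(y)$, we find
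\[
\langle\nabla W(y),v\rangle=O\big((\|Dq\|+r\|Dy\|)\|v\|\big).
\]
Thus, for some constant $C'$,
\[
W(y+v)\leq W(y)-c\|v\|^2+C'\big(\|Dq\|_1+r^2\|Dy\|^2\big).
\]
We require $C'r^2\leq1$ and conclude by \eqref{e:low}.
\end{proof}

\subsection{The case of positive degree}
\begin{proof}[Proof of Proposition~\ref{p:cycles}, cases \textup{(a)} and \textup{(b)}]
We fix the constants of Lemma~\ref{l:estimate}. If $a>0$, by Lemma~\ref{l:ab} we can decrease $r$ so that $f_0<0$ on $[-2r,2r]^\nu\setminus\{0\}$. We will choose first $\epsilon\in(0,r/2)$ and then $\rho\in(0,1/12)$, both independent of $p$. We set $m:=\lfloor\rho p\rfloor$, and we assume that $p$ is large, so that $m\geq1$.

\emph{Step 1: the pair $(Y,Y_0)$ and the map $\Phi$.} By (L3), $\cc$ corresponds to a class in $\Loc_*(f_0,0;\Z)$. By excision, this class lies in the image of the homology of a finite CW pair $(Z,Z_0)$ under a map
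\[
\sigma:(Z,Z_0)\to\big(\{f_0<0\}\cup\{0\},\{f_0<0\}\big),\qquad|\sigma|\leq\epsilon.
\]
By Lemma~\ref{l:ab}, there is a point $x_*\in\E^0$ with $|x_*|\leq\epsilon$ and $f_0(x_*)<0$.

Consider the $G$-invariant compact convex polytope
\[
\Pi:=\big\{(w,\xi,v)\in\LL^0\times\LL^-\times\HH\ \big|\ \|w\|_\infty,\|\xi\|_\infty,\|v\|_\infty\leq r\big\}.
\]
We call a real coordinate of $w_j$, $\xi_j$, or $v_j$ \emph{saturated} if it equals $\pm r$. Let $\Pi_m\subset\Pi$ be the set of points with at least $m$ saturated coordinates. It is a $G$-invariant union of closed faces, and it contains all the faces of codimension at least $m$. We set
\[
(Y,Y_0):=(Z,Z_0)\times(B^{2m},\partial B^{2m})\times(\Pi,\Pi_m),
\]
with the trivial action on $Z$. Every cell of $Y$ that is not in $Y_0$ has dimension larger than $2m+\dim\Pi-m$. By \eqref{e:dimension},
\begin{equation}\label{e:connectivity}
\Hom_j(Y,Y_0;\F_p)=0,\qquad\forall j\leq(p-1)\alpha\ell+m.
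\end{equation}
With the map $\lambda$ of Lemma~\ref{l:profile}, we define
\[
\Phi(z,\phi,w,\xi,v):=\Psi(q+w+\xi+v),\qquad q_j:=(1-\lambda_j(\phi))\,\sigma(z)+\lambda_j(\phi)\,x_*.
\]
This map is equivariant. The fixed point set $\Pi^G$ consists of the constant sequences in the cube $[-r,r]^{\ind(\gamma)}\subset\E^-$. Since $1\leq m\leq p$, the set $\Pi_m^G$ is the boundary of this cube. Hence $(Y^G,Y_0^G)=(Z,Z_0)\times(\Pi^G,\partial\Pi^G)$ and $\Phi'(z,\xi)=\sigma(z)+\xi$. Property (2) now follows from (L3).

\emph{Step 2: the energy on $Y$.} By Lemma~\ref{l:profile}, $\|Dq\|_1\leq12\epsilon m$. If $a>0$, all the terms $f_0(q_j+w_j)$ are non-positive. If $a=0$, then $w=0$, at most $6m$ of these terms are positive, and each of them is $O(\epsilon)$. Lemma~\ref{l:estimate} therefore gives a constant $C_1>0$, independent of $\epsilon$, $\rho$, and $p$, such that
\begin{equation}\label{e:gain}
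W(q+w+\xi+v)\leq C_1\epsilon m-\Delta,
\end{equation}
where
\[
\Delta:=\sum_j\max\{0,-f_0(q_j+w_j)\}+c\big(\|\xi\|^2+\|v\|^2\big)\geq0.
\]

\emph{Step 3: the energy on $Y_0$.} Suppose first that $(w,\xi,v)\in\Pi_m$. Each saturated coordinate of $\xi$ or $v$ contributes $cr^2$ to $\Delta$. If $w_j$ has a saturated coordinate, then $a>0$ and $|q_j+w_j|\geq r/2$, so $-f_0(q_j+w_j)$ has a positive lower bound independent of $\epsilon$. Each $w_j$ has only $2a$ coordinates. Hence $\Delta\geq c_1m$, with $c_1>0$ independent of $\epsilon$, $\rho$, and $p$. We now fix $\epsilon$ so that
\begin{equation}\label{e:epsilon}
C_1\epsilon<c_1,\qquad\alpha C_1\epsilon<\ell,
\end{equation}
and with it we fix $\sigma$ and $x_*$. By \eqref{e:gain}, $W<0$ on this part of $Y_0$.

Suppose next that $z\in Z_0$ or $\phi\in\partial B^{2m}$. We claim that $\Delta\geq c_2p$, with $c_2>0$ independent of $\rho$ and $p$. At least $p-6m\geq p/2$ of the points $q_j$ lie in the compact set $\sigma(Z_0)\cup\{x_*\}\subset\{f_0<0\}$. This proves the claim if $a=0$. Let $a>0$, and expand the $\C^a$-component of $q$ in a Fourier series with coefficients in $\C^a$. For $\theta\neq0$, the coefficient is $\hat\lambda(\theta)$ times a fixed vector. As the sequence $\lambda$ is real, the coefficients at $\theta$ and $-\theta$ have the same norm. Adding $w$ changes only the coefficients with $\theta<0$. Therefore
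\[
\|q+w\|^2\geq\tfrac12\|q\|^2\geq2\epsilon_1^2p,
\]
where $\epsilon_1>0$ depends only on the distance from $\sigma(Z_0)\cup\{x_*\}$ to the origin. Since $|q_j+w_j|\leq1$, at least $\epsilon_1^2p$ indices satisfy $|q_j+w_j|\geq\epsilon_1$. For these, $-f_0(q_j+w_j)$ has a positive lower bound, and the claim follows.

We now fix $\rho$ so small that
\[
C_1\epsilon\rho<c_2,\qquad b:=\ell+C_1\epsilon\rho/\ell<\ell+\tau.
\]
By \eqref{e:gain}, $W<0$ on all of $Y_0$, and $W\leq C_1\epsilon\rho p$ on $Y$. By \eqref{e:EW}, $\Phi$ maps $(Y,Y_0)$ into $(\Lambda^{pb},\Lambda^{p\ell})$. Finally, \eqref{e:epsilon} gives $\alpha b<\alpha\ell+\rho$. We choose $\delta>0$ with $(\alpha+\delta)b<\alpha\ell+\rho$. For large $p$, property (1) follows from \eqref{e:connectivity}.
\end{proof}

\section{From the cycles to closed geodesics}\label{s:global}

In this section $p$ is a large prime and all coefficients are in $\F_p$. We use the equivariant cohomology $\Hom^*_G$, the class $u$, and the index $\iota$ of Appendix~\ref{a:equivariant}. Let $\delta$, $b$, and $\Phi$ be given by Proposition~\ref{p:cycles}, and set
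\[
X_0:=\Lambda^{p\ell}\cup\big(\Cr_{p\ell}\setminus S^1\cdot\gamma^p\big).
\]

\begin{lem}\label{l:class}
There is a homogeneous class $\Xi\in\Hom_G^*(\Lambda^{pb},X_0)$ with $\iota(\Xi)>(\alpha+\delta)pb$.
\end{lem}

\begin{proof}
By Lemma~\ref{l:persistence} and the choice of $\cc$, there is $\beta\in\Hom^d(O,O_0)$ that does not vanish on $\ev_*\cc$. Let $G$ act on $(M^k)^p$ by cyclic permutations, and identify $M^k$ with the fixed point set. The invariant open sets
\[
Q:=(M^k)^p\setminus(M^k\setminus O),\qquad Q_0:=(M^k)^p\setminus(M^k\setminus O_0)
\]
have fixed point sets $O$ and $O_0$. By the localization theorem (E3), for some $l\geq0$ there is a class $\tilde\beta\in\Hom_G^{2l+d}(Q,Q_0)$ that restricts to $u^l\otimes\beta$.

Let $\ev_p:\Lambda M\to(M^k)^p$ be the evaluation at the multiples of $\frac1{pk}$, which is equivariant. We claim that it maps $(\Lambda^{pb},X_0)$ into $(Q,Q_0)$. Only the loops $\zeta$ such that $\ev_p(\zeta)$ is a fixed point $q\in M^k$ need to be considered. They satisfy $E(\zeta)\geq p^2E_k(q)$. So if $\zeta\in\Lambda^{pb}$, then $q\in O$. Suppose that $\zeta\in X_0$ and $q\notin O_0$. Then $q\in B$ and $E(\zeta)=p^2E_k(q)=p^2\ell^2$. Hence $\zeta$ is a closed geodesic, and it is the $p$-fold iterate of the broken geodesic $q$. This forces $q\in S$, contrary to the definition of $X_0$. The claim follows.

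Set $\Xi:=\ev_p^*\tilde\beta$. The restriction of $\Phi^*\Xi$ to $(Y^G,Y_0^G)$ is $u^l\otimes(\ev\circ\Phi')^*\beta$. By Proposition~\ref{p:cycles}(2) and (E2), it is not annihilated by any power of $u$. Therefore every class $\eta$ equivalent to $\Xi$ satisfies $\Phi^*\eta\neq0$. By Proposition~\ref{p:cycles}(1) and (E1), the degree of $\eta$ exceeds $(\alpha+\delta)pb$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:freq}]
Since $\min I>\alpha\geq\alpha_\infty$, for all large $p$ and all $\omega\in I$ we have
\begin{equation}\label{e:largep}
p\alpha\ell+n+2\leq\omega p\ell,\qquad\mu_\infty(t+1)+n+2\leq\omega t\quad\forall t\geq p\ell.
\end{equation}
We build a finite filtration by $G$-invariant subsets
\[
X_0\subset X_1\subset\dots\subset X_J=\Lambda^{pb},\qquad\Lambda^{t_i}\subset X_i\subset\Lambda^{t_i}\cup\Cr_{t_i}.
\]
We start with $X_1:=\Lambda^{p\ell}\cup\Cr_{p\ell}$ and $t_0=t_1=p\ell$. From a set $\Lambda^t\cup\Cr_t$ we pass to $\Lambda^{t'}$, where $t'$ is the smaller of $pb$ and the next length of a closed geodesic. We call this a \emph{regular step}. If $t'<pb$, we then add the circles of $\Cr_{t'}$ one at a time, and repeat. Let $\iota_i$ be the index of the restriction of $\Xi$ to $(X_i,X_0)$.

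We have $\iota_0\leq1$ and $\Hom_*(X_1,X_0)\cong\Loc_*(E,S^1\cdot\gamma^p)$. By (L1) and \eqref{e:iteration}, this homology vanishes above degree $p\alpha\ell+n$. Lemma~\ref{l:jump}(1) and \eqref{e:largep} give $\iota_1\leq\omega t_1$. On the other hand, $\iota_J>\omega t_J$ by Lemma~\ref{l:class}. Hence there is $i\geq1$ such that
\begin{equation}\label{e:crossing}
\iota_i\leq\omega t_i\leq\omega t_{i+1}<\iota_{i+1}.
\end{equation}
The step from $X_i$ to $X_{i+1}$ is not regular. Otherwise, Lemmas~\ref{l:penal} and~\ref{l:jump}(1) together with \eqref{e:largep} would give
\[
\iota_{i+1}\leq\max\{\iota_i,\ \mu_\infty(t_{i+1}+1)+n+2\}\leq\omega t_{i+1}.
\]
So $X_{i+1}=X_i\cup S^1\cdot\zeta$ for a closed geodesic $\zeta$ of length $t:=t_i=t_{i+1}\in(p\ell,pb)$. By excision, $\Hom_*(X_{i+1},X_i)\cong\Loc_*(E,S^1\cdot\zeta)$. By (L1) and \eqref{e:iteration}, this homology is concentrated in the degrees between $\avind(\zeta)-n+1$ and $\avind(\zeta)+n$.

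No closed geodesic has length in $(\ell,b)$, so $\zeta$ is not a $p$-fold iterate. Thus $G$ acts freely on the circle $S^1\cdot\zeta$, and $\Hom^2_G(S^1\cdot\zeta)=0$. It follows that $u$ vanishes on an invariant tubular neighborhood of this circle. By excision, $u$ acts as zero on $\Hom_G^*(X_{i+1},X_i)$. Since $\iota_{i+1}>\iota_i$, the two parts of Lemma~\ref{l:jump} and \eqref{e:crossing} give
\[
\avind(\zeta)-n\leq\iota_i\leq\omega t<\iota_{i+1}\leq\avind(\zeta)+n+2.
\]
We divide by $t$. As $p\ell<t<pb<2p\ell$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main} and Corollary~\ref{c:main}]
Fix an interval $I$ of length $|I|>0$ as in Theorem~\ref{t:freq}. For large $L$, Bertrand's postulate gives a prime $p$ with $L/4\leq p\ell\leq L/2$. We apply Theorem~\ref{t:freq} to values $\omega\in I$ spaced $3(n+2)/(p\ell)$ apart. The resulting closed geodesics have length less than $L$. Their mean frequencies are pairwise different, so they are geometrically distinct. Therefore
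\[
N(L)\geq\frac{|I|\,p\ell}{3(n+2)}\geq\frac{|I|}{12(n+2)}\,L.
\]
Under the assumptions of the corollary we have $\alpha_\infty=0$. Its first case falls under (a) by Lemma~\ref{l:hingston}, and its second case falls under (c).
\end{proof}

\appendix

\section{Equivariant cohomology}\label{a:equivariant}

Let $p$ be an odd prime and $G=\Z_p\subset S^1$. For a pair of $G$-spaces, $\Hom_G^*(X,A)$ is the singular cohomology of $(EG\times_GX,EG\times_GA)$ with coefficients in $\F_p$. It is a module over $\F_p[u]$, where $u\in\Hom^2(BG)$ is the Euler class of the circle bundle $EG\times_GS^1\to BG$. We recall three standard facts, see \cite[Chapter~VII]{Bre72}.
\begin{itemize}
\item[(E1)] If $\Hom_j(X,A)=0$ for all $j\leq j_0$, then $\Hom_G^j(X,A)=0$ for all $j\leq j_0$.
\item[(E2)] If the action is trivial, then $\Hom_G^*(X,A)=\Hom^*(BG)\otimes\Hom^*(X,A)$, and multiplication by $u$ is injective.
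\item[(E3)] If $A\subset X$ are invariant open subsets of a finite dimensional smooth $G$-manifold, the restriction $\Hom_G^j(X,A)\to\Hom_G^j(X^G,A^G)$ is an isomorphism for all large $j$.
\end{itemize}

We say that $\eta\in\Hom_G^j(X,A)$ and $\Xi\in\Hom_G^{j'}(X,A)$ are \emph{equivalent} if $u^l\eta=u^{l'}\Xi$ for some $l,l'\geq0$ with $j+2l=j'+2l'$. The \emph{index} $\iota(\Xi)$ is the least degree $j\geq0$ of a class equivalent to $\Xi$. It has the parity of the degree of $\Xi$, and it is at most $1$ if $\Xi=0$.

\begin{lem}\label{l:jump}
Let $A\subset X\subset X'$ be $G$-spaces such that $\Hom_j(X',X)=0$ unless $j_-\leq j\leq j_+$, where $j_\pm\geq0$ are integers. Let $\Xi'\in\Hom_G^*(X',A)$ be homogeneous, and let $\Xi$ be its restriction to $(X,A)$.
\begin{itemize}
\item[(1)] We have $\iota(\Xi')\leq\max\{\iota(\Xi),j_++2\}$.
\item[(2)] If $u$ acts as zero on $\Hom_G^*(X',X)$ and $\iota(\Xi)<j_--1$, then $\iota(\Xi')\leq\iota(\Xi)$.
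\end{itemize}
\end{lem}

\begin{proof}
We use the exact sequence of $\F_p[u]$-modules
\[
\Hom_G^*(X',X)\to\Hom_G^*(X',A)\to\Hom_G^*(X,A)\xrightarrow{\ \partial\ }\Hom_G^{*+1}(X',X).
\]

(1) The pair $T:=S^1\times_G(X',X)$ is a mapping torus, so its cohomology vanishes above degree $j_++1$. The Gysin sequence
\[
\Hom^{j+1}(T)\to\Hom_G^j(X',X)\xrightarrow{\ u\ }\Hom_G^{j+2}(X',X)\to\Hom^{j+2}(T)
\]
shows that multiplication by $u$ is bijective for $j\geq j_++1$. Let $j$ be the least integer with the parity of $\iota(\Xi)$ such that $j\geq\max\{\iota(\Xi),j_++1\}$. There is $\eta\in\Hom_G^j(X,A)$ with $u^l\eta=u^{l'}\Xi$. Then $u^l\partial\eta=0$, so $\partial\eta=0$, and $\eta$ extends to a class $\eta'\in\Hom_G^j(X',A)$. The difference $u^{l'}\Xi'-u^l\eta'$ comes from
\[
\Hom_G^{j+2l}(X',X)=u^l\,\Hom_G^j(X',X).
\]
After adding to $\eta'$ a class that comes from $\Hom^j_G(X',X)$, the difference vanishes. Hence $\iota(\Xi')\leq j\leq\max\{\iota(\Xi),j_++2\}$.

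(2) Let $\eta$ have degree $j=\iota(\Xi)$ and satisfy $u^l\eta=u^{l'}\Xi$. By (E1), $\Hom_G^{j+1}(X',X)=0$, so $\eta$ extends to a class $\eta'$. The difference $u^{l'}\Xi'-u^l\eta'$ comes from $\Hom_G^*(X',X)$, and is therefore annihilated by $u$. Hence $\eta'$ is equivalent to $\Xi'$.
\end{proof}

\end{document}
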